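\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\cost}{\mathbf{cost}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title{Tight Hardness of Fair Representation Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In fair representation $k$-median, $n$ points in a metric space are divided into $\ell$ groups, and the share of group $j$ in every cluster must lie between $\alpha_j$ and $\beta_j$. Dai, Makarychev, and Vakilian gave an $O(\log k)$-approximation that runs in time $n^{O(\ell)}$. We prove that this ratio is optimal. Unless 3SAT has subexponential-time algorithms, no algorithm with running time $n^{\poly(\ell)}$ achieves ratio $o(\log k)$. Moreover, for every large \emph{constant} $\ell$, it is NP-hard to approximate the problem within a factor $\Omega(\log \ell)$. Both results hold even against algorithms that may violate the fairness constraints by an additive constant $\lambda<1/4$.

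When the groups may overlap, the lower bound for constant $\ell$ rises to $\Omega(\ell)$. In that setting we also show that the known running time for ratio $O(\log k)$, which is doubly exponential in $\ell$, is necessary.
\end{abstract}

\section{Introduction}

When a clustering determines who is offered a loan or which school a child attends, the composition of each cluster matters as much as its cost. \citet{CKLV} proposed to control the composition directly, by asking that every protected class be adequately represented in every cluster. The general form of this requirement is due to \citet{BCFN} and \citet{Bercea}.

\begin{definition}[fair representation $k$-median]\label{def:fair}
The input is a set $X$ of $n$ points in a metric space with distance $d$, a partition of $X$ into $\ell$ groups $X_j$, bounds $\alpha_j\le\beta_j$ for each group, and an integer $k$. For $\lambda\ge0$, a cluster $C\subseteq X$ is \emph{$\lambda$-fair} if
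\[
\alpha_j|C|-\lambda\;\le\;|C\cap X_j|\;\le\;\beta_j|C|+\lambda\qquad\text{for every group } j .
\]
It is \emph{fair} if it is $0$-fair. The goal is to partition $X$ into at most $k$ fair clusters, and to choose a center for each, so as to minimize the total distance from the points to the centers of their clusters. An algorithm has \emph{additive violation $\lambda$} if it outputs $\lambda$-fair clusters. Its cost is still compared with that of the best fair clustering.
\end{definition}

Three kinds of algorithms are known. There are polynomial-time constant-factor approximations with a small additive violation, for example $3$~\citep{BCFN,Bercea}. There are constant-factor approximations with no violation whose running time is exponential in $k$~\citep{BFS}. Finally, \citet{DMV} obtained an $O(\log k)$-approximation with no violation in time $n^{O(\ell)}$, which is polynomial for any fixed number of groups. They asked for the best approximation achievable for the problem.

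Their logarithmic loss comes from a single step, the embedding of the metric into a random tree~\citep{FRT}. For ordinary $k$-median, the loss from that step was later removed by other methods. This leaves a basic question.
\begin{quote}
\emph{Is the logarithmic loss inherent in fair representation, or can an algorithm that runs in time $n^{O(\ell)}$ achieve a constant factor?}
\end{quote}

\paragraph{Other Related Work.}
We know of no earlier super-constant lower bound for a bounded number of groups. The problem inherits the constant-factor hardness of $k$-median~\citep{JMS}, and \citet{Bohm} proved APX-hardness for balanced clusters. Hardness of the fair assignment problem, where the centers are given, appears in \citep{Bercea,Esmaeili}.

The closest work is that of \citet{BCFJMV}. They showed that the case of two groups is at least as hard as uniform capacitated $k$-median, for which no super-constant hardness is known. They also proved $n^{1-\varepsilon}$-hardness for the related \emph{pairwise} fair problem, using an unbounded number of overlapping groups. Recently, \citet{Vakilian} gave a polynomial-time $O(\log k)$-approximation for pairwise fairness. That bound is tight in the sense that improving it would also improve the approximation for capacitated $k$-median.

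\subsection{Our Results}

We show that the loss is inherent. Our first theorem rules out a universal constant factor, even for algorithms that run in time $n^{f(\ell)}$ for an arbitrary function $f$, unless $\mathrm{P}=\mathrm{NP}$.

\begin{theorem}\label{thm:np}
There is an absolute constant $c_0>0$ such that, for every sufficiently large constant $\ell$, it is NP-hard to approximate fair representation $k$-median with $\ell$ groups within a factor $c_0\log\ell$.
\end{theorem}

To match the ratio $O(\log k)$ we let $\ell$ grow. The algorithms in question then run in super-polynomial time, so we need an assumption about super-polynomial time. The following one is much weaker than the randomized Exponential Time Hypothesis~\citep{IP}.

\begin{hypothesis}\label{hyp}
For some $\gamma>0$, no bounded-error randomized algorithm decides 3SAT on formulas of length $N$ in time $O(2^{N^\gamma})$.
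\end{hypothesis}

\begin{theorem}\label{thm:tight}
Assume Hypothesis~\ref{hyp}. For every constant $a\ge1$ there is an $\varepsilon>0$ such that no randomized algorithm with running time $n^{O(\ell^a)}$ approximates fair representation $k$-median within a factor $\varepsilon\log k$.
\end{theorem}

Together with \citep{DMV}, this shows that the best ratio achievable in time $n^{\poly(\ell)}$, as a function of $k$, is $\Theta(\log k)$.

\begin{remark}\label{rem:simple}
The instances behind Theorems~\ref{thm:np} and~\ref{thm:tight} are very restricted. All lower bounds $\alpha_j$ are $0$. The upper bounds depend only on $\ell$, and they are unit fractions with denominators at most $\poly(\ell)$. We have $n\le k\cdot\poly(\ell)$, and the lower bounds persist if the algorithm may open any number of centers.
\end{remark}

\paragraph{Additive Violation.}
One might suspect that the hardness comes from clusters that miss a bound by a minuscule amount. It does not.

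\begin{theorem}\label{thm:robust}
For every fixed $\lambda<1/4$, Theorems~\ref{thm:np} and~\ref{thm:tight} hold for algorithms with additive violation~$\lambda$.
\end{theorem}

Thus, as the permitted violation decreases from $3$ to below $1/4$, the best ratio changes from constant to logarithmic. Theorem~\ref{thm:np} also holds when all bounds are derived from the population shares by a rule such as the four-fifths rule (Corollary~\ref{cor:rule}).

\paragraph{Overlapping Groups.}
If a point may belong to several groups, the algorithm of \citep{DMV} treats every combination of groups as a separate group. It achieves ratio $O(\log k)$ in time $n^{O(2^\ell)}$. We show that this blow-up is unavoidable, and that the lower bound for constant $\ell$ becomes exponentially larger.

\begin{theorem}\label{thm:overlap}
Suppose that the groups may overlap, and fix $\lambda<1/4$. The following hold even with additive violation $\lambda$.
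\begin{enumerate}
\item[(a)] There is an absolute constant $c_1>0$ such that, for every sufficiently large constant $\ell$, it is NP-hard to approximate the problem within a factor $c_1\ell$.
\item[(b)] Under Hypothesis~\ref{hyp}, no algorithm with running time $n^{2^{o(\ell)}}$ achieves ratio $O(\log k)$.
\end{enumerate}
\end{theorem}

Our constants are small, so these results say nothing new about two or three groups. They also do not exclude a polynomial-time algorithm for each fixed $\ell$ whose ratio depends on $\ell$ alone.

\paragraph{Techniques.}
A fair cluster $C$ has $\floor{\beta_j|C|}$ seats for group $j$. Moving points between two nearby clusters changes all of these floors at once. We use this to build a \emph{switch}: a pair of clusters that can have one spare seat for each group in a set $A$, or one for each group in a set $B$, but cannot cheaply have spare seats in both sets. A switch represents a Boolean variable. A clause is a point in search of a seat.

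With few groups we must reuse them, so a clause point might take a seat meant for another clause. In a formula of bounded degree, however, $2^{O(D)}$ groups suffice to keep clauses of the same group at distance $D$ from each other. Every falsified clause then costs $\Omega(D)=\Omega(\log\ell)$, while a satisfied clause costs $O(1)$. The idea of making all unintended routes long in a sparse graph is familiar from the hardness of buy-at-bulk network design~\citep{Andrews} and $0$-extension~\citep{KKMR}. To our knowledge, the switches are new.

\section{Preliminaries}

We write $[L]=\{1,\dots,L\}$ and $\ind{P}$ for the indicator of a statement $P$. Logarithms are to base $2$. As in \citep{DMV}, many points may share a \emph{location}. Every location in our instances is occupied, and centers may be placed at any locations, possibly several at the same one. If positive distances are required, add $1/n$ to the distance between every two distinct points. This changes the cost of a clustering by at most $1$.

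We use the following form of the PCP theorem. A \emph{3SAT-5 formula} is a CNF formula in which every clause has three distinct variables and every variable occurs in exactly five clauses.

\begin{theorem}[{\citet[Proposition 2.1.2]{Feige}}]\label{thm:pcp}
There are a constant $\delta\in(0,1)$ and a polynomial-time reduction from 3SAT to 3SAT-5 with the following property. Satisfiable formulas are mapped to satisfiable formulas. Unsatisfiable formulas are mapped to formulas in which every assignment falsifies at least a $\delta$ fraction of the clauses.
\end{theorem}

\section{The Reduction}\label{sec:reduction}

Our instances have $\ell=L+1$ groups $X_0,X_1,\dots,X_L$. We set $\alpha_j=0$ for all $j$ and $\beta_0=1$. Thus $X_0$ is unconstrained, and we call its points \emph{fillers}.

\subsection{Switches}

A switch consists of two clusters of nominal sizes $N^+$ and $N^-$, which together contain $\rho_j$ points of group $j$. The parameter $E$ below is the net change in their total size that the switch must tolerate.

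\begin{definition}\label{def:switch}
Let $L\le E$ be positive integers and let $\lambda\ge0$. An \emph{$(L,E,\lambda)$-system} consists of positive rationals $\beta_1,\dots,\beta_L$ with $\sum_j\beta_j\le1/2$ and a positive integer $t$. We put
\[
T=2t+4L,\qquad W=ET .
\]
Given integers $N^+,N^-$, let
\[
\capa_j^{\mu}(s,s')=\floor{\beta_j(N^++s)+\mu}+\floor{\beta_j(N^-+s')+\mu}.
\]
A \emph{switch} for a pair $(A,B)$ of disjoint subsets of $[L]$ is a list of integers $N^+,N^-,\rho_1,\dots,\rho_L$ such that:
\begin{enumerate}
\item[(S0)] $\beta_j(N^\pm-W)\ge1$ for all $j\in[L]$.
\item[(S1)] $\capa_j^0(0,0)\ge\rho_j+\ind{j\in A}$ and $\capa_j^0(t,-t)\ge\rho_j+\ind{j\in B}$ for all $j\in[L]$.
\item[(S2)] For all integers $s,s'$ with $|s|,|s'|\le W$ and $|s+s'|\le E$, there is a $Z\in\{A,B\}$ such that $\capa_j^\lambda(s,s')\le\rho_j+\ind{j\in Z}$ for all $j\in[L]$.
\end{enumerate}
\end{definition}

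We give two constructions in Section~\ref{sec:switches}. The first is small, and the second tolerates violations. Both can be computed in time polynomial in the stated bound on $N^\pm$.

\begin{lemma}\label{lem:prime}
For all $L\le E$ there is an $(L,E,0)$-system with $\beta_j=1/p_j$, for primes $p_j\le E^{O(1)}$, that has a switch with $N^\pm\le E^{O(1)}$ for every disjoint pair $(A,B)$ with $|A|,|B|\le5$.
\end{lemma}

\begin{lemma}\label{lem:digit}
Fix a rational $\lambda\in[0,1/4)$. For all $L\le E$ there is an $(L,E,\lambda)$-system that has a switch with $N^\pm\le(C_\lambda E)^{L+1}$ for every disjoint pair $(A,B)$, where $C_\lambda$ depends only on $\lambda$. Moreover, $\sum_j\beta_j\le L/E$, and $\beta_j(N^\pm-W)\ge E$ for all $j$.
\end{lemma}

\subsection{From a Formula to an Instance}

Let $\Phi$ be a 3SAT-5 formula with $V$ variables and $M=5V/3$ clauses. Fix an integer $D\ge1$ and let $K=10^{2D+1}$. Let $G$ be the graph on the variables in which two variables are adjacent if they share a clause, and let $\dist$ be its shortest-path distance. For each clause $c$, choose one of its variables as its \emph{home} $h(c)$.

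\begin{claim}\label{clm:color}
We can efficiently color the clauses by a map $\chi$ into $[K]$ so that distinct clauses $c,c'$ with $\dist(h(c),h(c'))\le2D$ get different colors.
\end{claim}
\begin{proof}
The degrees in $G$ are at most $10$, so fewer than $10^{2D+1}/9$ variables lie within distance $2D$ of $h(c)$. Each is the home of at most five clauses. Hence $c$ conflicts with fewer than $K$ clauses, and greedy coloring succeeds.
\end{proof}

\paragraph{Signatures.}
Every clause $c$ receives a \emph{signature} $S_c\subseteq[L]$. In this section, $L\ge K$ and $S_c=\{\chi(c)\}$. Two clauses that share a variable have homes within distance $2$, so
\begin{equation}\label{eq:disjoint}
\text{distinct clauses that share a variable have disjoint signatures.}
\end{equation}
Except for Claim~\ref{clm:stuck}, the analysis of the instance uses no other property of the signatures. This will let us reuse it in Section~\ref{sec:overlap}.

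For a variable $u$, let $A_u$ be the union of the signatures of the clauses containing the literal $u$, and let $B_u$ be the union for the literal $\neg u$. These sets are disjoint by \eqref{eq:disjoint}. Fix an integer
\[
E\ge\max\{L,\;6DK+5\}
\]
and an $(L,E,\lambda)$-system that has a switch $N_u^+,N_u^-,\rho_1(u),\dots,\rho_L(u)$ for every pair $(A_u,B_u)$. The numbers $\beta_j$ of the system are the upper bounds of our instance.

\paragraph{Locations.}
Each variable $u$ has two locations $u^+$ and $u^-$, which form the \emph{site} $u$. We set $d(u^+,u^-)=1$. The distance between a location of $u$ and a location of $v\ne u$ is $T\cdot\min\{\dist(u,v),D\}$. This is a metric. We let $k=2V$, the number of locations.

\paragraph{Points.}
For each clause $c$ we place a \emph{clause point} at $h(c)^+$. It belongs to the groups listed in $S_c$.

Site $u$ also has $N_u^++N_u^-$ \emph{residents}, each in exactly one group. Of these, $\rho_j(u)$ are in group $j$ for $j\in[L]$, and the rest are fillers. We define two ways to arrange them, dropping $u$ from the notation. Let $t_A=0$ and $t_B=t$. For $Z\in\{A,B\}$, the \emph{$Z$-arrangement} puts $N^++t_Z$ residents at $u^+$, of which
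\[
y_j^Z=\floor{\beta_j(N^++t_Z)}-\ind{j\in Z}
\]
are in group $j$, for each $j\in[L]$. It puts the other $N^--t_Z$ residents at $u^-$. In the input, all residents are placed in the $A$-arrangement.

\begin{claim}\label{clm:arrange}
Both arrangements are well defined, and in both the residents at $u^-$ form a fair cluster. One can pass from the $A$-arrangement to the $B$-arrangement by moving at most $T$ residents.
\end{claim}
\begin{proof}
We have $y_j^Z\ge0$ by (S0). The number of residents of group $j$ at $u^-$ is $\rho_j-y_j^Z$. Since $t\le W$, properties (S1) and (S2) give $\rho_j+\ind{j\in Z}\le\capa_j^0(t_Z,-t_Z)\le\rho_j+1$. Therefore
\begin{equation}\label{eq:minus}
\floor{\beta_j(N^--t_Z)}-1\;\le\;\rho_j-y_j^Z\;\le\;\floor{\beta_j(N^--t_Z)} .
\end{equation}
The left side is nonnegative by (S0), and the right inequality is fairness at $u^-$. The number of fillers at each location is nonnegative because $\sum_j\beta_j\le1/2$.

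Next, $|y_j^B-y_j^A|\le\beta_jt+2$. So at most $t/2+2L$ non-fillers must move, and at most $t+(t/2+2L)$ fillers. The total is at most $2t+4L=T$.
\end{proof}

The instance is always feasible. Indeed, (S1) gives $\beta_j(N_u^++N_u^-)\ge\rho_j(u)+\ind{j\in A_u\cup B_u}$. By \eqref{eq:disjoint}, the last term is at least the number of clause points of group $j$ with home $u$. Summing over $u$ shows that $X$ itself is a fair cluster.

\subsection{Satisfiable Formulas}

\begin{lemma}\label{lem:yes}
If $\Phi$ is satisfiable, then there is a fair clustering with $k$ clusters and cost at most $2MT$.
\end{lemma}
\begin{proof}
Open a center at every location and fix a satisfying assignment. At site $u$, assign the residents according to the $A$-arrangement if $u$ is true, and the $B$-arrangement otherwise. This costs at most $T$ per site. Assign each clause point to $u^+$, where $u$ is a variable whose value satisfies the clause. This costs at most $T$ per clause. The total is at most $VT+MT\le2MT$.

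The cluster at $u^-$ is fair by Claim~\ref{clm:arrange}. Suppose that $u$ uses the $Z$-arrangement. The clause points sent to $u^+$ have disjoint signatures, all contained in $Z$. So the cluster at $u^+$ has at most $y_j^Z+\ind{j\in Z}\le\beta_j(N_u^++t_Z)$ points of group $j$, and it has at least $N_u^++t_Z$ points in total. Hence it is fair.
\end{proof}

\subsection{Unsatisfiable Formulas}

\begin{lemma}\label{lem:no}
If every assignment falsifies at least $\delta M$ clauses of $\Phi$, then every clustering with at most $k$ clusters, all $\lambda$-fair, costs at least $\delta DMT/2$.
\end{lemma}

Fix such a clustering and denote its cost by $\cost$. Let $N_u^++s_u$ and $N_u^-+s_u'$ be the total numbers of points assigned to centers at $u^+$ and at $u^-$. Call site $u$ \emph{distorted} if $\max\{|s_u|,|s_u'|\}>W$ or $|s_u+s_u'|>E$. Call it \emph{bad} if it is distorted or one of its locations has more than one center. All other sites are \emph{good}.

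\begin{claim}\label{clm:bad}
If there are $b$ bad sites, then $\cost\ge DT\cdot Kb$.
\end{claim}
\begin{proof}
Let $b_0$ be the number of distorted sites. Besides its residents, a site initially holds at most five points. If $|s_u|>W$ or $|s_u'|>W$, then at least $W-5\ge(E-5)T$ points enter or leave a location of $u$, and each pays at least $1$. If $|s_u+s_u'|>E$, then at least $E-5$ points enter or leave the site, and each pays at least $T$. A point is counted for at most two sites, so
\[
2\,\cost\ge b_0(E-5)T\ge6b_0DKT .
\]
A location with no center lies in a distorted site, because $N_u^\pm>W$. There are at most as many centers as locations, so the locations with several centers are no more numerous than those with none. Hence there are at most $2b_0$ of them, and $b\le3b_0$.
\end{proof}

A good site $u$ has exactly one cluster at each of its locations, and both clusters are $\lambda$-fair. By (S2), there is a $Z_u\in\{A_u,B_u\}$ such that
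\begin{equation}\label{eq:seats}
\text{at most }\rho_j(u)+\ind{j\in Z_u}\text{ points of group $j$ are assigned to site $u$, for all }j\in[L].
\end{equation}
Set $u$ to true if $Z_u=A_u$ and to false otherwise. Then $Z_u$ is the union of the signatures of the clauses that the value of $u$ satisfies. Give the variables of bad sites arbitrary values.

Say that a site $v$ is \emph{near} a clause $c$ if $\dist(h(c),v)<D$. Call a clause \emph{stuck} if it is falsified and all sites near it are good.

\begin{claim}\label{clm:near}
Let $c$ be stuck and let $v$ be near $c$. Every clause $c'$ satisfied by the value of $v$ has $\chi(c')\ne\chi(c)$.
\end{claim}
\begin{proof}
We have $c'\ne c$, since $c$ is falsified. Also $\dist(h(c'),v)\le1$, so $\dist(h(c),h(c'))\le D$. Now apply Claim~\ref{clm:color}.
\end{proof}

\begin{claim}\label{clm:stuck}
If there are $m$ stuck clauses, then $\cost\ge DT\cdot m$.
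\end{claim}
\begin{proof}
A stuck clause point could be accommodated by a chain of displaced residents, so we bound the cost of its whole group. We use the usual dual certificate for transportation cost.

Fix a color $j$, and let $H_j$ be the set of homes of the stuck clauses of color $j$. Distinct such clauses have distinct homes. Define
\[
f(v)=\max\{0,\;D-\dist(v,H_j)\},
\]
and give both locations of $v$ this value. Since $|f(u)-f(v)|\le\min\{\dist(u,v),D\}$, we have $d(z,z')\ge T(f(z)-f(z'))$ for all locations $z,z'$. Let $x(v)$ be the number of points of group $j$ located at site $v$, and let $x'(v)$ be the number assigned to it. Then the points of group $j$ pay at least
\[
T\sum_vf(v)\,\bigl(x(v)-x'(v)\bigr).
\]
If $f(v)>0$, then $v$ is near a stuck clause of color $j$. So $v$ is good, and $j\notin Z_v$ by Claim~\ref{clm:near}. By \eqref{eq:seats}, $x'(v)\le\rho_j(v)$, whereas $x(v)\ge\rho_j(v)+\ind{v\in H_j}$. Hence group $j$ pays at least $TD|H_j|$. The groups are disjoint, so we may sum over $j$.
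\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:no}]
The clauses near which a given site lies have homes within distance $2D$ of each other. They therefore have distinct colors, and there are at most $K$ of them. Every falsified clause is stuck or has a bad site near it, so $\delta M\le m+Kb$. Adding the bounds of Claims~\ref{clm:bad} and~\ref{clm:stuck} gives $2\,\cost\ge DT\cdot\delta M$.
\end{proof}

\subsection{Constructing the Switches}\label{sec:switches}

In the first construction, the cluster at $u^-$ must be large to open the seats of $A$, and the cluster at $u^+$ must be large to open those of $B$. There are not enough points for both.

\begin{proof}[Proof of Lemma~\ref{lem:prime}]
Let $t=E+1$, which determines $T$ and $W$. Let $R=11LW$, let $p_1<\dots<p_L=P$ be the first $L$ primes larger than $R$, and put $\beta_j=1/p_j$. By Chebyshev's estimate, $P\le E^{O(1)}$. Also $\sum_j\beta_j\le L/R\le1/2$.

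For each $Z\subseteq[L]$ with $|Z|\le5$, we find an integer $N(Z)\in[2P,3P^6]$ with the following property. For $j\in Z$, the only multiple of $p_j$ within $2W$ of $N(Z)$ is $N(Z)$ itself. For $j\notin Z$, there is no such multiple.

Let $Q=\prod_{j\in Z}p_j$, and consider the $P$ candidates $iQ$ with $2P\le i<3P$. All of them meet the condition for $j\in Z$, since $p_j>2W$. If $j\notin Z$, then $Q$ is invertible modulo $p_j$. So among any $p_j$ consecutive values of $i$, at most $4W+1\le5W$ fail the condition for $j$. The total number of failing candidates is at most
\[
\sum_j\lceil P/p_j\rceil\cdot5W\le10LWP/R<P .
\]
Thus $N(Z)$ exists, and we find it by trying all candidates.

Put $N^-=N(A)$, $N^+=N(B)-t$, and $\rho_j=\floor{(N^+-W)/p_j}+\floor{(N^--W)/p_j}$. Since $t\le W$, for all $|s|,|s'|\le W$ we have
\[
\capa_j^0(s,s')=\rho_j+\ind{j\in A\text{ and }s'\ge0}+\ind{j\in B\text{ and }s\ge t}.
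\]
This gives (S1). It also gives (S2), because $s'\ge0$ and $s\ge t$ together imply $s+s'>E$. Finally, $N^\pm-W\ge2P-2W\ge P$, which is (S0).
\end{proof}

In the second construction, all groups have nearly the same period $p$. The base-$p$ digits of the cluster sizes set the fractional part of $\beta_j|C|$ separately for each group. The seats of $A$ and those of $B$ open half a period apart.

\begin{proof}[Proof of Lemma~\ref{lem:digit}]
Let $\eta=(1/4-\lambda)/3\le1/12$, and let $p$ be the least even integer with $p\ge(3E+2)/\eta$. Then $p\ge36E\ge36L$. Put
\[
t=\frac p2,\qquad\beta_j=\frac1p+\frac1{p^{j+1}} .
\]
We have $T\le2p$, $W\le2Ep$, and $\sum_j\beta_j\le2L/p\le L/(18E)$. Given $(A,B)$, define the phases
\[
(a_j^+,a_j^-)=
\begin{cases}
(0,\,0)&\text{if }j\in A,\\
(1/2,\,1/2)&\text{if }j\in B,\\
(0,\,1/2)&\text{otherwise,}
\end{cases}
\]
and let
\[
N^\pm=p\Bigl(p^L+\sum_{i=1}^L\bigl\lceil(a_i^\pm+\eta)p\bigr\rceil\,p^{i-1}\Bigr).
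\]
The coefficients in the sum are less than $p$, so they are base-$p$ digits. Hence $N^\pm\le2p^{L+1}$. Also $\beta_j(N^\pm-W)\ge p^L-2E\ge E$, which gives (S0).

The number $N^\pm/p$ is an integer, and the fractional part of $N^\pm/p^{j+1}$ lies in $[a_j^\pm+\eta,\;a_j^\pm+\eta+2/p)$. Write $I_j^\pm=\floor{\beta_jN^\pm}$, and put
\[
\rho_j=I_j^++I_j^--\ind{j\in A}.
\]
Now let $|s|,|s'|\le W$ and $|s+s'|\le E$, and set $\tau=s/p$. Both $|s|/p^{j+1}$ and $|s'|/p^{j+1}$ are at most $2E/p$, and $|s'/p+\tau|\le E/p$. Since $(3E+2)/p\le\eta$, we get
\[
\beta_j(N^++s)=I_j^++a_j^++\tau+e_j^+,\qquad
\beta_j(N^-+s')=I_j^-+a_j^--\tau+e_j^-,
\]
with $e_j^\pm\in[0,2\eta]\subseteq[0,1/6]$.

For (S1), take $(s,s')=(0,0)$ and $(t,-t)$, that is, $\tau=0$ and $\tau=1/2$. The values of $\capa_j^0-I_j^+-I_j^-$ are
\[
\begin{array}{c|ccc}
&j\in A&j\in B&\text{other }j\\\hline
\tau=0&0&0&0\\
\tau=1/2&-1&1&0
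\end{array}
\]
and so (S1) holds with equality.

For (S2), let $\mu=\lambda+2\eta<1/4$. Then
\[
\capa_j^\lambda(s,s')-I_j^+-I_j^-\;\le\;\floor{a_j^++\tau+\mu}+\floor{a_j^--\tau+\mu}\;\le\;\floor{a_j^++a_j^-+2\mu}.
\]
The right side is $1$ for $j\in B$ and $0$ otherwise. Thus $\capa_j^\lambda(s,s')\le\rho_j+\ind{j\in A\cup B}$.

Suppose that equality holds for some $j\in A$. Then $z=\floor{\tau+\mu}$ satisfies $-z\le-\tau+\mu$, so $|\tau-z|\le\mu$. Suppose that equality holds for some $j\in B$. Then $z'=\floor{1/2+\tau+\mu}$ satisfies $1-z'\le1/2-\tau+\mu$, so $|\tau+1/2-z'|\le\mu$. As $\mu<1/4$, these two events cannot both occur. This proves (S2).
\end{proof}

\subsection{Proofs of the Main Theorems}

By Theorem~\ref{thm:pcp} and Lemmas~\ref{lem:yes} and~\ref{lem:no}, we can decide 3SAT with one call to any algorithm that has additive violation $\lambda$ and ratio less than
\begin{equation}\label{eq:gap}
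\frac{\delta DMT/2}{2MT}=\frac{\delta D}{4}.
\end{equation}
In this subsection we take $E=\max\{L,6DK+5\}$, which is $O(\ell\log\ell)$ because $K\le L$.

\begin{proof}[Proof of Theorem~\ref{thm:np}]
Let $\ell>1000$ and $L=\ell-1$. Let $D$ be the largest integer with $K=10^{2D+1}\le L$, so that $D=\Omega(\log\ell)$. Since $|A_u|,|B_u|\le5$, we may use Lemma~\ref{lem:prime}. The instance has $n\le k\cdot\poly(\ell)$ points and is built in polynomial time. The theorem follows from \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Suppose that an algorithm achieves ratio $\varepsilon\log k$ in time $n^{O(\ell^a)}$. Theorem~\ref{thm:pcp} turns a 3SAT formula of length $N$ into a formula $\Phi$ with $k=2V\le N^{\kappa}$, for an absolute constant $\kappa$. Take
\[
D=\floor{4\varepsilon\log k/\delta}+1,\qquad L=K,
\]
and use Lemma~\ref{lem:prime}. The gap \eqref{eq:gap} exceeds $\varepsilon\log k$, and $\ell=O(k^{27\varepsilon/\delta})$. We also have
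\begin{equation}\label{eq:size}
\log n=O(\ell^2\log k).
\end{equation}
So we decide 3SAT in time $2^{O(\ell^{a+2}\log k)}$. If $\varepsilon<\gamma\delta/(27(a+2)\kappa)$, this is $O(2^{N^\gamma})$, which contradicts Hypothesis~\ref{hyp}.
\end{proof}

For Remark~\ref{rem:simple}, it remains to note that a union of fair clusters is fair. When $\lambda=0$, we can therefore merge clusters whose centers share a location, at no cost. This leaves at most $k$ clusters, so Lemma~\ref{lem:no} holds for any number of centers.

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
We may increase $\lambda$ to a rational number below $1/4$. Repeat the two proofs above with Lemma~\ref{lem:digit} in place of Lemma~\ref{lem:prime}. Now $n\le k\cdot2^{O(\ell\log\ell)}$. This is linear in $k$ for constant $\ell$, and it satisfies \eqref{eq:size} in general.
\end{proof}

\section{Overlapping Groups and Proportional Bounds}

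\subsection{Overlapping Groups}\label{sec:overlap}

When groups overlap, a color can be written as a codeword over only $O(D)$ groups. A clause point that takes the wrong seat then displaces many residents at once.

Every clause shares a variable with at most $12$ others. So we can greedily give each clause a \emph{block} $g(c)\in[13]$ such that clauses sharing a variable get different blocks. Next, choose words $w_1,\dots,w_K\in\{0,1\}^{20D}$ with pairwise Hamming distance at least $D$. The greedy Gilbert--Varshamov construction finds them in time $2^{O(D)}$: a Hamming ball of radius $D$ has at most $(20e)^D<2^{6D}$ points, and $K<2^{10D}$.

Let $L\ge520D$, and identify $[13]\times[20D]\times\{0,1\}$ with a subset of $[L]$. The new signatures are
\[
S_c=\bigl\{\,(g(c),\,i,\,w_{\chi(c)}(i))\;:\;i\in[20D]\,\bigr\}.
\]
They satisfy \eqref{eq:disjoint}. We build the instance exactly as in Section~\ref{sec:reduction}, using Lemma~\ref{lem:digit}. Only Claim~\ref{clm:stuck} needs a new proof.

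\begin{claim}\label{clm:stuck2}
With these signatures, if there are $m$ stuck clauses, then $\cost\ge DT\cdot m$.
\end{claim}
\begin{proof}
Let $c$ be stuck, and let $v$ be the site to which its point is assigned. If $v$ is not near $c$, then this point pays $DT$.

Otherwise $v$ is good. The set $Z_v$ is a union of signatures of clauses $c'$ satisfied by the value of $v$. At most one of these clauses is in the block of $c$, and by Claim~\ref{clm:near} its color is not $\chi(c)$. Hence $|S_c\setminus Z_v|\ge D$.

Now fix a good site $v$ and a group $j\in[L]\setminus Z_v$. By \eqref{eq:seats}, the number of residents of group $j$ that leave $v$ is at least the number of clause points of group $j$ assigned to $v$. Each resident is in one group only. Summing over $j$, at least $\sum_c|S_c\setminus Z_v|$ residents leave $v$, where $c$ ranges over the clauses whose points are assigned to $v$. Each of these residents pays at least $T$.

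Thus every stuck clause accounts for a cost of at least $DT$, and no payment is counted twice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlap}]
By Claim~\ref{clm:stuck2}, the gap \eqref{eq:gap} holds for these instances. Take $E=\max\{L,6DK+5\}$.

For (a), let $L=\ell-1$ and $D=\floor{L/520}$. The gap is $\Omega(\ell)$, and for constant $\ell$ the instance has linear size.

For (b), suppose that the ratio is at most $C\log k$. Take $D=\floor{4C\log k/\delta}+1$ and $L=520D$. Then $\ell=\Theta(\log k)$ and $E=k^{O(1)}$, so $n=2^{O(\log^2k)}$ by Lemma~\ref{lem:digit}. A running time of $n^{2^{o(\ell)}}$ is $2^{k^{o(1)}}$ on these instances. Since $k$ is polynomial in the length of the 3SAT formula, this contradicts Hypothesis~\ref{hyp}.
\end{proof}

\subsection{Bounds Derived from Population Shares}

In applications, the bounds are often obtained from the population shares $r_j=|X_j|/|X|$ and a single tolerance $\xi$~\citep{BCFN}:
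\begin{equation}\label{eq:rule}
\alpha_j=(1-\xi)\,r_j,\qquad\beta_j=r_j/(1-\xi).
\end{equation}
The choice $\xi=1/5$ corresponds to the four-fifths rule.

\begin{corollary}\label{cor:rule}
For every fixed rational $\xi\in(0,1)$ and every fixed $\lambda<1/4$, Theorem~\ref{thm:np} holds for instances with disjoint groups that satisfy \eqref{eq:rule}, even with additive violation $\lambda$.
\end{corollary}
\begin{proof}
Build the instance of Theorem~\ref{thm:np} with Lemma~\ref{lem:digit}, increasing $E$ so that $E\ge L/\xi$. Then $\sum_{j\ge1}\beta_j\le\xi$ and $\beta_j(N_u^\pm-W)\ge3/\xi$. Define target shares $r_j=(1-\xi)\beta_j$ for $j\in[L]$, and $r_0=1-\sum_{j\ge1}r_j\ge1-\xi$.

To realize these shares, add one location $z$ at distance $DT$ from all others, and increase $k$ by one. Let $n'$ be the least multiple of the common denominator of the $r_j$ such that $n/(n'-n)\le\xi\min_jr_j$ and $n'>n$. For constant $\ell$ we have $n'=O(n)$. Put $n'r_j-|X_j|$ new points of each group $j$ at $z$. The share of group $j$ at $z$ is within $n/(n'-n)\le\xi r_j$ of $r_j$. So these numbers are nonnegative, and the points at $z$ form a cluster that is fair under \eqref{eq:rule}. The population shares are now exactly $r_j$, and \eqref{eq:rule} gives the same upper bounds $\beta_j$ as before for $j\in[L]$.

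Let $C$ be a cluster from Lemma~\ref{lem:yes}. It contains at most five clause points. By the definition of $y_j^Z$ and by \eqref{eq:minus}, it has at least
\[
\beta_j(|C|-5)-2\;\ge\;\beta_j|C|-3\;\ge\;(1-\xi)\beta_j|C|
\]
points of each group $j\in[L]$. It also has at least $(1-\xi)|C|$ fillers, and the upper bound on fillers is at least $1$. So $C$ is fair under \eqref{eq:rule}, and Lemma~\ref{lem:yes} still holds.

For Lemma~\ref{lem:no}, a clustering with no center at $z$ costs at least $(n'-n)DT\ge MDT$. Otherwise at most $2V$ centers lie in the sites, and the proof applies with $f(z)=0$.
\end{proof}

\section{Conclusions}

We have shown that, under a weak form of the Exponential Time Hypothesis, $\Theta(\log k)$ is the best ratio for fair representation $k$-median in time $n^{\poly(\ell)}$. For a constant number of groups, it is NP-hard to beat $\Omega(\log\ell)$, or $\Omega(\ell)$ if the groups overlap. An additive violation below $1/4$ does not help.

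For fixed $\ell$ and arbitrary bounds, the best polynomial-time ratio lies between $\Omega(\log\ell)$ and $O(\log k)$. We have not closed this gap, and it would be interesting to know whether $O(\log\ell)$ is achievable. Two further questions are the exact violation at which constant factors become possible, and whether a super-constant lower bound holds in Euclidean space.

\end{document}
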